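\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}{\par\indent{\em Proof. }}{\hfill$\Box$\par\bigskip}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cl}{\operatorname{cl}}

\title{On completely regular codes over large alphabets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We classify the parameters of error-correcting completely regular codes of any fixed length $n$ over all sufficiently large alphabets. Neither linearity nor any structure on the alphabet is assumed. Such a code is either an MDS code with minimum distance $3$, or it has the intersection array of a lifted Hamming code and the alphabet size is a prime power. We also characterize the codes themselves: they are exactly the almost affine codes associated with projective geometries. For minimum distance $2$ we show that the intersection array is a multiple of an array of Hamming or bilinear forms type. The main step is an application of the hypergraph removal lemma.
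\end{abstract}

\section{Introduction and Background}\label{int}

Let $Q$ be an arbitrary set of $q\geq 2$ symbols. A {\em code} of length $n$ is a set $C\subseteq Q^n$ with $|C|\geq 2$, viewed as a set of vertices of the Hamming graph $H(n,q)$. Its minimum distance is denoted by $d$. The distance from a vertex $x$ to $C$ will be called the {\em level} of $x$, and $C(i)$ is the set of vertices of level $i$. The largest level is the {\em covering radius} $\rho$.

For a vertex $x$ and a set $S$ of coordinates, the {\em face} $F(x,S)$ consists of the vertices which agree with $x$ outside $S$. We also call it an $S$-face, and we refer to the elements of $S$ as its directions. A $\{j\}$-face is a {\em $j$-clique}, and the word clique always means a face of this kind. The level of a clique is the least level of its vertices.

\begin{definition}[\cite{Neum}]
A code $C$ is completely regular if there are numbers $b_i,c_i$ such that each vertex of level $i$ has $b_i$ neighbors of level $i+1$ and $c_i$ neighbors of level $i-1$. Its intersection array is $(b_0,\ldots,b_{\rho-1};c_1,\ldots,c_\rho)$.
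\end{definition}

We use the basic language of matroids \cite{Oxl}. Flats of rank $2$ and $3$ are called lines and planes. A {\em projective geometry} of order $\beta\geq 2$ is a simple matroid of rank at least $2$ in which every line has $\beta+1$ points and any two coplanar lines meet. A single line and all projective planes are included, so $\beta$ is not assumed to be a prime power. The rank function is modular on flats, and a flat of rank $i$ has
\[
[i]=1+\beta+\cdots+\beta^{i-1}
\]
points. We use the notation $[i]$ for $\beta=1$ as well.

\begin{definition}\label{proj}
A code $C$ is of projective type if its coordinates are the points of a projective geometry, with rank function $r$, such that
\[
|C\cap F(c,S)|=q^{|S|-r(S)}
\]
for every codeword $c$ and every set $S$ of coordinates.
\end{definition}

In the terminology of \cite{SA}, these are the almost affine codes whose matroid is the dual of a projective geometry. In rank $2$ they are the MDS codes with $d=3$, that is, the codes with $d=3$ and $q^{n-2}$ words.

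The basic examples in higher rank are due to Rif\`a and Zinoviev \cite{RZ}. Let $\beta$ be a prime power and use the parity check matrix of the $\beta$-ary Hamming code of length $[m]$ over the field $\F_q$, where $q$ is a power of $\beta$. They proved that this {\em lifted Hamming code} is completely regular. If $q\geq\beta^m$, then $\rho=m$ and
\begin{equation}\label{lifted}
b_i=([\rho]-[i])(q-\beta^i),\qquad c_i=\beta^{i-1}[i].
\end{equation}
So a single length can carry infinitely many completely regular codes with $d=3$ and a prescribed covering radius. We ask whether there are any other infinite families of fixed length.

The usual arithmetic conditions do not answer this question. For example, let $n=5$ and $q\equiv 4\pmod 6$, and consider the array
\[
\bigl(5(q-1),\ 4(q-2),\ (q-2)/2;\ \ 1,\ 8,\ 5(q+2)/2\bigr).
\]
Its eigenvalues are $qz-5$ for $z=0,1,2,5$, so it satisfies Lloyd's theorem. It gives $|C|=q^2(q+2)/3$, and all the sizes $|C(i)|$ are integers. Yet it is not of the form (\ref{lifted}).

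Determining the parameters of completely regular codes is the central problem of the subject; see the survey \cite{BRZ}. A converse for codes which are themselves lifts of linear codes is considered in \cite{RZ}. For linear MDS codes the problem is studied in \cite{BRZ2}, where lengths $n\leq q$ are settled for $q\leq 5$. There is also a parallel question for graphs. By the theorem of Sims and Neumaier \cite{Neum79}, all but finitely many primitive strongly regular graphs with a given smallest eigenvalue come from nets or Steiner systems. Koolen and Bang \cite{KB} conjectured a corresponding statement in larger diameter, in which the bilinear forms graphs appear; see \cite{LK} for recent work. A nonlinear code has no coset graph, so results on graphs do not apply to it.

In this paper we answer the question for arbitrary codes over arbitrary alphabets. For each $n$ there is a number $q_0(n)$ such that the following holds when $q\geq q_0(n)$. Every completely regular code with $d\geq 2$ has a multiple of the array (\ref{lifted}), for some integer $\beta\geq 1$ (Theorem~\ref{array}). A code with $d\geq 3$ is completely regular if and only if it is of projective type (Theorem~\ref{structure}). If moreover $\rho\geq 3$, then $\beta$ is a prime power and $q$ is a power of $\beta$ (Theorem~\ref{existence}). Thus, with finitely many exceptions in each length, MDS codes and lifted Hamming codes account for all parameters of error-correcting completely regular codes. Our method does not reach the opposite range, where $q$ is fixed and $n$ grows.

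\section{Completely regular codes of fixed length}

Unless we say otherwise, $C$ is a completely regular code with $d\geq 2$, and $q\geq q_0(n)$. We start with $q_0(n)=\max\{n,2\}$ and enlarge it finitely many times.

The first lemma describes how the cliques meet the levels. This description is familiar for geometric distance-regular graphs \cite{DKT}, and for codes having the minimum eigenvalue of the graph \cite{MV}.

\begin{lemma}\label{cliques}
There are integers $\psi_0=1,\psi_1,\ldots,\psi_{\rho-1}$, with $0<\psi_i<q$, such that every clique has level $i<\rho$ for some $i$, and consists of $\psi_i$ vertices of level $i$ and $q-\psi_i$ vertices of level $i+1$.
\end{lemma}

\begin{proof}
Let $A$ be the adjacency matrix of $H(n,q)$ and let $J_j$ be the operator which sums a function over $j$-cliques. Then $A+nI=\sum_jJ_j$, each $J_j$ is positive semidefinite, and the eigenvalues of $A+nI$ are $0,q,\ldots,nq$. Let $B$ be the quotient matrix of $A+nI$ with respect to the levels. Its eigenvalues are among these numbers. The matrix $B$ is symmetrized by a diagonal matrix, and $B_{00}=n$, $B_{01}B_{10}>0$. Its least eigenvalue is therefore smaller than $n\leq q$, and so equals $0$.

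Let $Bu=0$ with $u\neq 0$. The function taking the value $u_i$ on $C(i)$ is killed by $\sum_j J_j$, hence by each $J_j$. A clique meets at most two levels, and these are consecutive. For each $i<\rho$ some clique meets both $C(i)$ and $C(i+1)$. If such a clique has $\psi$ vertices in $C(i)$, then $\psi u_i+(q-\psi)u_{i+1}=0$. It follows that no $u_i$ vanishes, that $\psi$ depends only on $i$, and that no clique lies in a single level.
\end{proof}

We call the two kinds of vertices of a clique {\em low} and {\em high}. Let $D(x)$ be the set of directions $j$ such that $x$ is high on its $j$-clique. For $x\in C(i)$ the size $\tau_i=|D(x)|$ depends only on $i$, and
\begin{equation}\label{bc}
c_i=\tau_i\psi_{i-1},\qquad b_i=(n-\tau_i)(q-\psi_i).
\end{equation}
If $x$ is low and $x'$ is high on the same $j$-clique, then
\begin{equation}\label{mono}
D(x')\supseteq D(x)\cup\{j\}.
\end{equation}
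Indeed, let $y$ be a neighbor of $x$ of smaller level, in direction $k$. The fourth vertex of the square through $y,x,x'$ lies on the $k$-clique of $x'$ and has smaller level than $x'$. In particular, $0=\tau_0<\tau_1<\cdots<\tau_\rho=n$.

For $x\in C(i)$ and distinct $j,k\notin D(x)$, let $\alpha(x;j,k)$ be the number of $k$-cliques of level at most $i$ in the face $F(x,\{j,k\})$.

\begin{lemma}\label{faces}
Let $x\in C(i)$, let $j,k\notin D(x)$ be distinct, and put $\alpha=\alpha(x;j,k)$.
\begin{itemize}
\item[(a)] We have $\alpha=\alpha(x;k,j)\geq\psi_i$. At most $\psi_i$ of the cliques counted by $\alpha$ have level less than $i$.
\item[(b)] If $\alpha<q$, then $i\leq\rho-2$, the face has no vertex of level less than $i$, and $\alpha\leq\psi_{i+1}$.
\item[(c)] Summing over all $k'\notin D(x)\cup\{j\}$, we have
\[
\sum_{k'}\bigl(\alpha(x;j,k')-\psi_i\bigr)=(q-\psi_i)(\tau_{i+1}-\tau_i-1).
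\]
\item[(d)] For a clique $E$ of level $i+1$, the number $\psi_{i+1}\tau_{i+1}$ is the sum of the values $\alpha$ of the two-dimensional faces which contain $E$ and meet $C(i)$. Each of these values is less than $q$.
\end{itemize}
\end{lemma}

\begin{proof}
If the face has a vertex of level less than $i$, then all its cliques have level at most $i$, and $\alpha(x;j,k)=\alpha(x;k,j)=q$. Otherwise each of its cliques has $0$ or $\psi_i$ vertices of level $i$, and counting these vertices in both directions gives the symmetry. The $k$-cliques through the $\psi_i$ low vertices of the $j$-clique of $x$ are counted by $\alpha$, and they include all $k$-cliques of level less than $i$. This proves (a).

A $k$-clique which is not counted meets the $\alpha$ $j$-cliques of level $i$ in vertices of level $i+1$. These are low on it, which gives (b).

For (c), count the pairs $(x',k')$, where $x'$ is high on the $j$-clique of $x$ and $k'\in D(x')\setminus(D(x)\cup\{j\})$. For (d), count the cliques of level $i$ which meet $E$. There are $\tau_{i+1}$ through each low vertex of $E$, and none through the high ones. In a face containing $E$, the clique $E$ itself is not counted by $\alpha$.
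\end{proof}

We will use the hypergraph removal lemma in the following form. The cliques of $H(s+1,q)$ are the edges of a complete $(s+1)$-partite $s$-uniform hypergraph, and the vertices of $H(s+1,q)$ are its simplices. The case $s=1$ is trivial.

\begin{lemma}[\cite{Gow,NRS,RS}]\label{removal}
For every $s\geq 1$ and $\gamma>0$ there is $\varepsilon>0$ such that the following holds for all large $q$. Let $\mathcal E$ be a set of cliques of $H(s+1,q)$, and call a vertex covered if all $s+1$ cliques through it belong to $\mathcal E$. If at most $\varepsilon q^{s+1}$ vertices are covered, then one can delete at most $\gamma q^s$ cliques from $\mathcal E$ so that no vertex is covered.
\end{lemma}

The next Proposition is the main step. It is what excludes arrays such as the one in Section~\ref{int}, where $\psi_2=q/2+1$.

\begin{proposition}\label{main}
For $0\leq i<\rho$ we have $\psi_i\leq n^i$, and $\alpha(x;j,k)\in\{\psi_i,q\}$ for all $x\in C(i)$ and all distinct $j,k\notin D(x)$.
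\end{proposition}

\begin{proof}
Assume that $\psi_i\leq n^i$, which is true for $i=0$. If $i=\rho-1$, the claim on $\alpha$ follows from Lemma~\ref{faces}(b). So let $i\leq\rho-2$ and put $s=\tau_{i+1}-\tau_i$. We first prove that
\begin{equation}\label{small}
\psi_{i+1}<q/(2n).
\end{equation}
Suppose not. Below, $\eta,\gamma_1,\gamma_2,\ldots$ are positive constants depending only on $n$.

{\em Step 1: many faces have an intermediate value of $\alpha$.} Every vertex of $C(i+1)$ is low on some clique. By (\ref{bc}), the number of cliques of level $i+1$ is thus at least
\[
\frac{|C(i+1)|}{q}=\frac{b_i\,|C(i)|}{q\,c_{i+1}}\geq\gamma_1|C(i)|.
\]
By Lemma~\ref{faces}(d), for each such clique $E$ we can choose a two-dimensional face through $E$ which meets $C(i)$ and has $\alpha\geq q/(2n^2)$. This face has at least $\alpha$ vertices in $C(i)$. Hence there are at least $\gamma_2q|C(i)|$ pairs $(x,E)$ with $x\in C(i)$ in the face chosen for $E$.

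Assign such a pair to the triple $(x,j,k)$, where $E$ is a $k$-clique and the face has directions $j,k$. There are at most $n^2|C(i)|$ triples, and each receives at most $q-\alpha(x;j,k)$ pairs. The triples with $q-\alpha<\gamma_2q/(2n^2)$ therefore receive at most $\gamma_2q|C(i)|/2$ pairs in all. So, for a suitable $\eta$, at least $\gamma_2|C(i)|/2$ triples satisfy
\[
\eta q\leq\alpha(x;j,k)\leq(1-\eta)q.
\]

{\em Step 2: an intermediate value forces an extra direction.} For such a triple, Lemma~\ref{faces}(c) gives $\sum_{k'}\alpha(x;j,k')\geq(s-1)(q-\psi_i)$. If fewer than $s$ terms were at least $\eta q/(2n)$, the sum would be at most $(s-1)q-\eta q/2$, because the term $k'=k$ is one of them. This is impossible for large $q$.

By the pigeonhole principle we obtain a set $X\subseteq C(i)$ with $|X|\geq\gamma_3|C(i)|$, and pairwise disjoint sets of directions $D_0$, $\{j\}$, $K$ with $|K|=s$, such that
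\[
D(x)=D_0,\qquad \alpha(x;j,k)\geq\eta q/(2n)\qquad (x\in X,\ k\in K).
\]
Put $S=K\cup\{j\}$.

{\em Step 3: some $S$-face contains many vertices of $X$.} Let $k\in K$. By Lemma~\ref{faces}(a), a $\{j,k\}$-face which meets $X$ contains at least $\gamma_4q$ vertices of $C(i)$. So at most $|C(i)|/(\gamma_4q)$ such faces meet $X$. Put $\gamma_5=\gamma_3\gamma_4/(2n)$. As long as some $\{j,k\}$-face with $k\in K$ contains at least one but fewer than $\gamma_5q$ of the remaining vertices of $X$, discard these vertices. At most $|X|/2$ vertices are discarded.

A $j$-clique contains at most $\psi_i$ vertices of $X$. Hence, in the $\{j,k\}$-face through any remaining vertex, the remaining vertices take at least $\gamma_5q/\psi_i$ values in coordinate $k$. Varying the coordinates of $K$ one after another, we find an $S$-face $F$ with $|X\cap F|\geq\gamma_6q^s$.

{\em Step 4: removal.} Let $\mathcal E$ be the set of cliques of $F$ which meet $X$. They all have level $i$, and all vertices of $X\cap F$ are covered. Suppose a covered vertex $y$ has level $i+1$. Then $S\subseteq D(y)$, and $D_0\subseteq D(y)$ by (\ref{mono}). This gives $|D(y)|\geq\tau_i+s+1>\tau_{i+1}$, which is false. So every covered vertex is low on its $j$-clique, and at most $\psi_iq^s$ vertices are covered. On the other hand, to leave no vertex of $X\cap F$ covered we must delete at least $\gamma_6q^s/\psi_i$ cliques. Since $\psi_i\leq n^n$, this contradicts Lemma~\ref{removal} for large $q$, and (\ref{small}) is proved.

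Now consider the sum in Lemma~\ref{faces}(c). The terms with $\alpha=q$ equal $q-\psi_i$, so the other terms add up to a multiple of $q-\psi_i$. They are nonnegative and, by Lemma~\ref{faces}(b) and (\ref{small}), their sum is less than $q/2\leq q-\psi_i$. Hence they all vanish, and $\alpha\in\{\psi_i,q\}$. Finally, Lemma~\ref{faces}(d) gives $\psi_{i+1}\leq n\psi_i$, which completes the induction.
\end{proof}

\begin{corollary}\label{high}
Let $x\in C(i)$ be low and $x'$ be high on a $j$-clique. Then
\[
D(x')=D(x)\cup\{j\}\cup\{k:\ \alpha(x;j,k)=q\}.
\]
In particular, $D$ is constant on the high vertices of a clique. For $k\notin D(x')$, the vertices of level $i$ in $F(x,\{j,k\})$ form a Cartesian product of two sets of $\psi_i$ symbols.
\end{corollary}

\begin{proof}
If $\alpha(x;j,k)=\psi_i$, the only $k$-cliques counted are those through the low vertices of the $j$-clique, so $k\notin D(x')$. In this case the vertices of level $i$ lie on $\psi_i$ cliques in each direction, and each of these cliques has $\psi_i$ of them. If $\alpha(x;j,k)=q$, then $k\in D(x')$.
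\end{proof}

This allows us to attach a matroid to each codeword.

\begin{lemma}\label{matroid}
For $c\in C$, let $r_c(S)$ be the largest level in $F(c,S)$. Then $r_c$ is the rank function of a matroid $M_c$ of rank $\rho$ on the coordinates, whose flats of rank $i$ have $\tau_i$ elements. Its closure operator satisfies $D(x)\subseteq\cl_c(S)$ for all $x\in F(c,S)$.
\end{lemma}

\begin{proof}
Call $y\in F(c,S)$ a summit if $S\subseteq D(y)$. Start at any $x\in F(c,S)$ and, as long as possible, pass to a neighbor of larger level in the face. We end at a summit $y$, and $D(x)\subseteq D(y)$ by (\ref{mono}).

Starting from a summit, vary the coordinates of $S$ one after another, always choosing a high vertex of the clique. By Corollary~\ref{high} we obtain at least $(q-n^n)^{|S|}>q^{|S|}/2$ summits with the same level and the same set $D$. So all summits have the same level, which is $r_c(S)$, and the same set $D$, which we call $\cl_c(S)$. This set contains $D(x)$ for all $x$ in the face, so it increases with $S$.

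If $j\in\cl_c(S)$, a summit of $F(c,S)$ is also a summit of $F(c,S\cup\{j\})$. Otherwise, any high vertex of its $j$-clique is a summit of that face. Thus $r_c(S\cup\{j\})-r_c(S)$ is $0$ in the first case and $1$ in the second, and it does not increase with $S$. Together with $r_c(\emptyset)=0$, this says that $r_c$ is a matroid rank function with closure operator $\cl_c$.
\end{proof}

For the moment $M_c$ may depend on $c$. Note, however, that a flat $W$ of $M_c$ is a flat of the same rank of $M_{c'}$ for every codeword $c'\in F(c,W)$. We can now compute the intersection array.

\begin{theorem}\label{array}
Let $C\subseteq Q^n$ be a completely regular code with $d\geq 2$, where $q\geq q_0(n)$. Then there are positive integers $\mu,\beta$ such that $n=\mu[\rho]$, $|C|=q^{n-\rho}$ and
\[
b_i=\mu([\rho]-[i])(q-\beta^i),\qquad c_i=\mu\beta^{i-1}[i].
\]
If $d\geq 3$, then $\mu=1$, $\beta\geq 2$, $\rho\geq 2$, and each $M_c$ is a projective geometry of order $\beta$.
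\end{theorem}

\begin{proof}
Put $\mu=\tau_1=c_1$. Let $t$ be a variable, and let $B(t)$ be the tridiagonal matrix of order $\rho+1$ with row sums $nt$ and with
\[
B(t)_{i,i+1}=(n-\tau_i)(t-\psi_i),\qquad B(t)_{i,i-1}=\tau_i\psi_{i-1}.
\]
Then $B(q)$ is the matrix $B$ of Lemma~\ref{cliques}. Since its entries next to the diagonal are positive, it has $\rho+1$ distinct eigenvalues $qz$, with $z\in\{0,\ldots,n\}$. For each such $z$, the polynomial $\det(B(t)-ztI)$ vanishes at $t=q$. By Proposition~\ref{main} it belongs to a finite set of polynomials depending only on $n$, so for large $q$ it is zero. As $t\to\infty$, the matrix $B(t)/t$ tends to a triangular matrix with diagonal $\tau_0,\ldots,\tau_\rho$. Therefore
\begin{equation}\label{char}
\det(\lambda I-B(t))=\prod_{i=0}^{\rho}(\lambda-t\tau_i)
\end{equation}
identically in $\lambda$ and $t$.

Let $0<i<\rho$. The coefficient of $t^\rho$ in $\det(B(t)-t\tau_iI)$, divided by $\prod_{l\neq i}(\tau_l-\tau_i)$, is
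\begin{align*}
&(n-\tau_i)\psi_i-\tau_i\psi_{i-1}
+\frac{(n-\tau_{i-1})\tau_i\psi_{i-1}}{\tau_i-\tau_{i-1}}
-\frac{(n-\tau_i)\tau_{i+1}\psi_i}{\tau_{i+1}-\tau_i}\\
&\qquad=\tau_i(n-\tau_i)\left(\frac{\psi_{i-1}}{\tau_i-\tau_{i-1}}-\frac{\psi_i}{\tau_{i+1}-\tau_i}\right).
\end{align*}
This must vanish. Since $\psi_0=1$, we obtain
\begin{equation}\label{psi}
\tau_{i+1}-\tau_i=\mu\psi_i\qquad(0\leq i<\rho).
\end{equation}

If $\rho=1$, put $\beta=1$. If $\rho\geq2$, put $\beta=\psi_1$, so that every line of $M_c$ consists of $\beta+1$ parallel classes of size $\mu$. The matrix $B(\beta)$ is block triangular, and its upper left $2\times2$ block has eigenvalues $n\beta$ and $n-\mu$. By (\ref{char}), $n-\mu=\beta\tau_i$ for some $i$, and clearly $i<\rho$. Hence $n\leq\mu+\beta\tau_{\rho-1}$.

Take a hyperplane $H$ of $M_c$ and a parallel class $K$ outside it. The lines joining $K$ to the classes of $H$ are distinct, and together they cover $\mu+\beta\tau_{\rho-1}$ coordinates. So they cover all coordinates, and every line through $K$ is one of them. Thus every line meets every hyperplane.

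If $W\subset W'$ are flats of ranks $i$ and $i+1$, then $W=H\cap W'$ for some hyperplane $H$, so every line in $W'$ meets $W$. In particular, coplanar lines meet. The same count inside $W'$ now gives $\tau_{i+1}=\mu+\beta\tau_i$. Hence $\tau_i=\mu[i]$ and, by (\ref{psi}), $\psi_i=\beta^i$. The array follows from (\ref{bc}). By Cauchy's identity for Gaussian binomial coefficients,
\begin{equation}\label{size}
\frac{q^n}{|C|}=\sum_{i=0}^{\rho}\frac{b_0\cdots b_{i-1}}{c_1\cdots c_i}
=\sum_{i=0}^{\rho}\genfrac{[}{]}{0pt}{}{\rho}{i}_{\beta}\ \prod_{l=0}^{i-1}(q-\beta^l)=q^\rho .
\end{equation}
Finally, if $d\geq3$ then $\mu=c_1=1$. As $|C|\geq2$, we have $[\rho]>\rho$, so $\beta\geq2$ and $\rho\geq2$.
\end{proof}

From here on we assume $d\geq3$. We want to show that all codewords see the same geometry.

\begin{lemma}\label{sub}
Let $c\in C$.
\begin{itemize}
\item[(a)] If $j\notin\cl_c(S)$, then every codeword in $F(c,S\cup\{j\})$ lies in $F(c,S)$.
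\item[(b)] If $W$ is a flat of $M_c$, then $|C\cap F(c,W)|=q^{|W|-r_c(W)}$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Otherwise some $y\in F(c,S)$ is adjacent to a codeword in direction $j$, and then $j\in D(y)\subseteq\cl_c(S)$.

(b) Every $x\in F(c,W)$ has $D(x)\subseteq W$. So a vertex of level $i$ has, within this face, $c_i$ neighbors of level $i-1$ and $(|W|-[i])(q-\beta^i)$ neighbors of level $i+1$. Now repeat the computation (\ref{size}) with $r_c(W)$ in place of $\rho$.
\end{proof}

Let $L$ be a line of $M_c$. The face $F(c,L)$ contains $q^{\beta-1}$ codewords at mutual distance at least $3$. Hence any $\beta-1$ coordinates of $L$ can be given arbitrary values, and these determine a unique codeword of the face. Passing from $c$ to a codeword of $F(c,L)$ will be called a {\em move along $L$}.

\begin{proposition}\label{global}
The geometry $M_c$ does not depend on the codeword $c$.
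\end{proposition}

\begin{proof}
Let $c'$ be obtained from $c$ by a move along $L$. We show that every line $L'\neq L$ of $M_c$ is a line of $M_{c'}$.

{\em Case 1: $L'$ meets $L$ in a point $v$.} Any move along $L$ is a succession of moves which change only $v$ and two other coordinates, so we may assume that our move is of this kind. Let $\Pi$ be the plane spanned by $L$ and $L'$, put $m=|\Pi|$, and fix a pair $P$ with $v\in P\subset L'$. The $P$-faces inside $F(c,\Pi)$ are the vertices of a Hamming graph with directions $\Pi\setminus P$. Each contains at most one codeword. By Lemma~\ref{sub}(b), $q^{m-3}$ of them are occupied and $(q-1)q^{m-3}$ are empty.

Consider an occupied face, with codeword $c^*$, and let $L^*=\cl_{c^*}(P)\subset\Pi$. Its neighbors in the directions of $L^*\setminus P$ are all occupied. By Lemma~\ref{sub}(a), its neighbors in the $\beta^2$ directions of $\Pi\setminus L^*$ are all empty. So an empty face has on average exactly $\beta^2$ occupied neighbors, and it has at most one in each direction.

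Let $G$ be an empty neighbor of the face of $c^*$. By Lemma~\ref{sub}(a) with $S=L^*$, it has no occupied neighbor in the directions of $L^*\setminus P$. Thus no empty face has more than $\beta^2$ occupied neighbors, and so each has exactly $\beta^2$. It follows that $L^*\setminus P$ is the set of directions in which $G$ has no occupied neighbor. In other words, $G$ determines $L^*$.

If $c'\neq c$, the $P$-faces of $c$ and $c'$ differ in two coordinates outside $L'$, so they have a common empty neighbor. Hence $\cl_{c'}(P)=L'$.

{\em Case 2: $L'$ is disjoint from $L$.} Take distinct $s,t\in L'$ and put $L''=\cl_{c'}(\{s,t\})$. Suppose that there is a point $u\in L''\setminus L'$. The flat $\cl_c(L\cup L')$, of rank $4$, is also a flat of $M_{c'}$, so it contains $u$. In $M_c$, the line through $t$ and $u$ therefore meets the plane $\Pi=\cl_c(L\cup\{s\})$ in a point $w$, and $w\neq s$. Note that $t\notin\Pi$. Choose a line $L_0\subset\Pi$ of $M_c$ through $w$ but not through $s$.

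By Case 1, a move along a line of $\Pi$ preserves all lines of $\Pi$. If the line passes through $s$, the move also preserves $L''$. Each line of $\Pi$ through $s$ has $\beta-1$ points outside $L_0\cup\{s\}$. Starting from $c'$, we move along these lines in turn and give all such coordinates the values they have in $c$. We arrive at a codeword $c''\in F(c,L_0\cup\{s\})$ for which $L''$ is still a line, and $c''\in F(c,L_0)$ by Lemma~\ref{sub}(a).

Consequently $\Pi'=\cl_c(L_0\cup\{t\})$ is a flat of $M_{c''}$. It contains $t$ and $u$, hence $L''$, hence $s$. But $\Pi'\cap\Pi=L_0$ does not contain $s$. This contradiction shows that $L''=L'$.

A projective geometry is determined by its lines, so moves do not change $M_c$. Order its points so that a basis comes first and every later point is collinear with two earlier ones. Going through the points outside the basis from last to first, we can give each of them an arbitrary value by a move which changes only that point and two earlier ones. So $q^{n-\rho}=|C|$ codewords can be reached from $c$.
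\end{proof}

\begin{theorem}\label{structure}
Let $q\geq q_0(n)$. A code $C\subseteq Q^n$ with $d\geq3$ is completely regular if and only if it is of projective type.
\end{theorem}

\begin{proof}
Let $C$ be completely regular, with the geometry of Proposition~\ref{global}. Given $c$ and $S$, let $W=\cl(S)$ and let $T$ be a basis of $S$. By Lemma~\ref{sub}(a), every $T$-face contains at most one codeword. By Lemma~\ref{sub}(b), each $T$-face in $F(c,W)$ then contains exactly one. So $F(c,S)$ contains $q^{|S|-|T|}$ codewords.

Conversely, let $C$ be of projective type. Say that $S$ {\em reaches} $x$ if $F(x,S)$ meets $C$. Definition~\ref{proj} gives the following rule: if $S\subseteq S'$ and $S'$ reaches $x$, then the number of different patterns which the codewords of $F(x,S')$ take on $S'\setminus S$ is
\begin{equation}\label{patterns}
q^{|S'\setminus S|-r(S')+r(S)}.
\end{equation}
In particular, $S$ reaches $x$ if and only if $\cl(S)$ does.

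Suppose that two flats $W,W'$ reach $x$, and consider the codewords of $F(x,W\cup W')$. By (\ref{patterns}) and modularity, the number of their patterns on the symmetric difference of $W$ and $W'$ is the product of the numbers of their patterns on $W\setminus W'$ and on $W'\setminus W$. So all combinations occur. The pattern of $x$ occurs on each of these two sets, and hence $W\cap W'$ reaches $x$. Thus there is a least flat $W(x)$ reaching $x$, and the level of $x$ is $r(W(x))$.

Now take a $j$-clique. A set containing $j$ reaches all of its vertices or none. Let $W'$ be the least flat which contains $j$ and reaches them, and let $i+1$ be its rank. For $y$ on the clique we have $\cl(W(y)\cup\{j\})=W'$. So $W(y)$ is either $W'$ or one of the $\beta^i$ hyperplanes $U$ of $W'$ which miss $j$. By (\ref{patterns}) for $U\subset U\cup\{j\}$, each such $U$ occurs for exactly one $y$. Hence the clique has $\beta^i$ vertices of level $i$ and $q-\beta^i$ of level $i+1$, and $y$ is one of the latter exactly when $j\in W(y)$. It follows that $C$ is completely regular with array (\ref{lifted}).
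\end{proof}

It remains to decide which alphabets occur. We need the following theorem of Isaacs.

\begin{lemma}[\cite{Isa}]\label{isaacs}
If a finite group is a union of proper subgroups of equal order, any two of which intersect trivially, then its order is a prime power.
\end{lemma}

\begin{theorem}\label{existence}
Let $q\geq q_0(n)$. A completely regular code in $H(n,q)$ with $d\geq3$ and covering radius $\rho$ exists if and only if one of the following holds:
\begin{itemize}
\item $\rho=2$ and $n\geq3$. These codes are exactly the MDS codes with $d=3$.
\item $\rho\geq3$ and $n=(\beta^\rho-1)/(\beta-1)$, where $\beta$ is a prime power and $q$ is a power of $\beta$. These codes have the size and the intersection array of the lifted Hamming code.
\end{itemize}
\end{theorem}

\begin{proof}
An MDS code with $d=3$ is a decomposition of the complete $n$-partite $(n-2)$-uniform hypergraph with parts of size $q$ into complete hypergraphs on $n$ vertices, one from each part. It exists for all large $q$ by \cite[Theorem 1.7]{Kee}. In the second case $q\geq n>\beta^{\rho-1}$, so $q\geq\beta^\rho$, and the lifted Hamming code of \cite{RZ} has covering radius $\rho$.

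By Theorems~\ref{array} and~\ref{structure}, it remains to prove the conditions on $\beta$ and $q$ when $\rho\geq3$. Rename the symbols so that the zero word is a codeword. Let $1,2,3$ be noncollinear coordinates. In their plane choose a line $L$ which misses all three, and let $p_{12},p_{13},p_{23}$ be the points where it meets the sides of the triangle. We write $(x_1,x_2,x_3)$ for the word with these entries and zeros elsewhere. Let $\Lambda$ be the set of such words which $L$ reaches.

First we obtain a group, by the standard argument for a complete quadrilateral; compare \cite{Mat}. Consider the $q^3$ codewords supported on the six chosen points. Their projection on $\{1,2,3\}$ is $\Lambda$. By (\ref{patterns}), their entries $u,v,w$ at $p_{12},p_{13},p_{23}$ are arbitrary, and their projection on the complement of any of the four lines of the quadrilateral is a Latin square. So $\Lambda$ is a Latin square and
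\[
x_1=f_1(u,v),\qquad x_2=f_2(u,w),\qquad x_3=f_3(v,w)
\]
for quasigroups $f_1,f_2,f_3$. For any $u,u'$, the permutations $f_1(u,v)\mapsto f_1(u',v)$ and $f_2(u,w)\mapsto f_2(u',w)$, together with the identity on the third coordinate, preserve $\Lambda$. Hence the group $G$ of autotopies of $\Lambda$ which are trivial on the third coordinate is transitive on the symbols of each of the first two. Since $\Lambda$ is a Latin square, both actions are regular.

Identify these two alphabets with $G$, so that $0$ is the identity. Then, on $\Lambda$, the entry $x_3$ is a one-to-one function of $x_1^{-1}x_2$. Suppose that $R_1,R_2,R_3$ are the symbol sets of a subsquare containing $(0,0,0)$. The set $R_1^{-1}R_2$ contains $R_1^{-1}$ and $R_2$ and has the same size as each of them. So the three sets are equal, and $R_1$ is a subgroup.

Next we find many subsquares. Join two nonzero symbols in different coordinates among $1,2,3$ if the word of weight two with these entries has level $1$. Since $\psi_1=\beta$, each symbol is joined to $\beta-1$ symbols in each of the other two coordinates. By the last statement of Corollary~\ref{high}, a word $(x_1,x_2,x_3)$ of weight three has level $1$ if and only if $x_1$ is joined to both $x_2$ and $x_3$. The same holds with the coordinates permuted, so any two edges of such a triple imply the third. The components of this graph are therefore complete tripartite graphs with parts of size $\beta-1$.

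Add $0$ to the parts of a component, obtaining sets $R_1,R_2,R_3$. We claim that they form a subsquare. Let $y=(x_1,x_2,0)$ be nonzero, with $x_1\in R_1$ and $x_2\in R_2$. Then $y$ has level $1$, and $W(y)$ is a point of the line through $1$ and $2$. As we saw in the proof of Theorem~\ref{structure}, each point other than $3$ on the line through $W(y)$ and $3$ is $W(y')$ for some $y'=(x_1,x_2,x_3)$. Taking the point on $L$, we get $y'\in\Lambda$ of level $1$. So $x_3\in R_3$, as claimed.

Thus the sets $R_1$ are subgroups of order $\beta<q$ which cover $G$ and intersect trivially. By Lemma~\ref{isaacs}, $q=p^a$ and $\beta=p^{a'}$ for a prime $p$. Moreover $\beta-1$ divides $q-1$, so $a'$ divides $a$.
\end{proof}

\begin{remark}
Some lower bound on $q$ is necessary. For $q=2^m\geq4$ there are completely regular $[q+1,q-2,4]_q$ codes \cite{BRZ2}, which are not of projective type. The value of $q_0(n)$ given by our proof is very large. This is due to Lemma~\ref{removal}, which was used only to prove (\ref{small}). We do not know whether a polynomial in $n$ would be enough. We have also made no attempt to classify the codes of projective type up to equivalence.
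\end{remark}

\begin{remark}
For $\mu=1$, the arrays of Theorem~\ref{array} with $\beta=1$ are those of the Hamming graphs $H(\rho,q)$, and those with $\rho=2$ are the arrays of nets of order $q$ and degree $\beta+1$. The arrays in the second case of Theorem~\ref{existence} belong to the bilinear forms graphs \cite{DKT}. Hence, in each length, all but finitely many completely regular codes with $d\geq3$ and $\rho\geq3$ have the intersection array of a bilinear forms graph, even when the code is nonlinear and has no coset graph.
\end{remark}

\end{document}
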